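\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dint}[1]{\llbracket #1\rrbracket}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\lo}{\underline{x}}
\newcommand{\hi}{\overline{x}}
\newcommand{\Prod}{\mathsf{P}}
\DeclareMathOperator{\shift}{shift}
\DeclareMathOperator{\weight}{weight}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Dn}{Dn}

\title{Consistency of P-time event graphs is decidable in subcubic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

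\begin{abstract}
A P-time event graph is consistent if its transitions can fire forever while tokens respect the time windows of their places.
For $n$ transitions and at most one initial token per place, the best known algorithm covering both loose and strict initial conditions takes time $O(n^5)$.
We show that $O(\log^2 n)$ max-plus matrix products suffice, which gives deterministic time $O(n^{2.9931})$.
Conversely, under strict initial conditions the problem is at least as hard as verifying one such product.
For nets with $m$ places and transitions, we give a randomized algorithm running in time $\Ot(n^2\sqrt m)$.
We also settle the case of markings written in binary: consistency is decidable in strongly polynomial time under loose initial conditions, and is coNP-complete under strict ones.
The proofs rest on decompositions of longest paths in $\N$-periodic graphs.
\end{abstract}

\section{Introduction}

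A part that stays too long in a chemical bath is lost, and so is one that is taken out too early.
Cyclic processes with requirements of this kind are described by P-time event graphs (P-TEGs) \cite{Khansa}, which are conflict-free Petri nets whose tokens must leave their places within prescribed time windows.
The first question about such a model is whether it is consistent, that is, whether it can run forever without breaking a window.
The answer depends on the initial conditions \cite{ZKR2}.
Under \emph{loose} initial conditions the initial tokens are exempt from their windows.
Under \emph{strict} ones they have given ages and obey the same rules as all other tokens.

Consider a net with $n$ transitions and at most one initial token per place.
Zorzenon and Raisch \cite{ZR1} decided the loose case in strongly polynomial time $O(n^6)$ by detecting $\infty$-weight paths in $\N$-periodic graphs.
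They later lowered the bound to $O(n^5)$ and extended it to the strict case \cite{ZR2}.
Both papers eliminate larger markings by adding transitions, which takes exponential time if the marking is written in binary.
For the loose case there is a second approach.
Lee and Park \cite{LP} and Munier Kordon \cite{MK} characterized consistency through periodic trajectories, and \cite{MK} derived a weakly polynomial test.
Combining this characterization with the parametric algorithm of \cite{ZKR1} would give time $O(n^4)$.
The characterization fails under strict initial conditions \cite{ZR2}, where one needs the actual weights of longest paths in an infinite graph.
For that case we know of no bound better than $O(n^5)$.

In this paper we obtain the following results, where $m$ is the number of places and transitions.
\begin{itemize}
\item With at most one token per place, consistency under either kind of initial conditions is decided by $O(\log^2n)$ max-plus products of $n\times n$ matrices.
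This takes time $O(n^3\log^2 n)$ with the textbook product, and $O(n^{2.9931})$ with the recent subcubic products \cite{AV,CIMY,EZ}.
A randomized algorithm takes time $\Ot(n^2\sqrt m)$, which is $\Ot(n^{2.5})$ for sparse nets.
\item With at most $\mu$ tokens per place, $O(\log^2(n\mu))$ products of max-plus polynomial matrices of degree $\mu$ suffice, and so does time $O(n^3\mu^2)$.
Conversely, the verification of one such product reduces in linear time to the strict case.
\item With markings in binary, the loose case is decidable in strongly polynomial time $O(n^3+m\log^4m)$.
The strict case is coNP-complete, even with two transitions.
\end{itemize}

Section~\ref{se:graphs} studies $\N$-periodic graphs with arbitrary shifts.
We first compute a periodic solution of the constraints by combining the characterization of \cite{MK} with Megiddo's parametric search \cite{Megiddo}.
This solution makes it possible to compute longest paths by Knuth's generalization of Dijkstra's algorithm \cite{Knuth}.
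For sparse graphs, we show that most concatenations of paths can be skipped at random.
Section~\ref{se:algebra} gives the algorithm based on matrix products.
Its closest relatives are the doubling algorithms for unweighted one-counter reachability with unit shifts \cite{Bradford,MP}.
Section~\ref{se:ptegs} applies these results to P-TEGs and proves the lower bounds.

\subsubsection*{Notation}
We write $\N=\{1,2,\ldots\}$ and $\dint{a,b}=[a,b]\cap\Z$.
The symbol $\Ot$ hides factors polylogarithmic in $n$.
Running times count arithmetic operations and comparisons, and all numbers that occur have polynomial size.
Rows of matrices are indexed by sources of paths and columns by targets, which transposes the convention of \cite{ZR1}.

\section{Longest paths in $\N$-periodic graphs}\label{se:graphs}

We use the graphs of \cite{ZR1}, except that shifts may be arbitrary integers.

\begin{defn}[Static graph]
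A static graph $G=(V,E,w)$ has nodes $V=\dint{1,n}$, with $n\ge2$, a finite set of arcs $E\subseteq V\times V\times\Z$, and weights $w:E\to\Q$.
The arc $(i,j,s)$ leads from $i$ to $j$ and has shift $s$.
Let $\mu_i$ be the maximum of $1$ and the absolute shifts of the arcs incident with $i$.
We set
\[
m=\max(n,|E|),\qquad \mu=\max_i\mu_i,\qquad \nu=\sum_i\mu_i .
\]
Thus $n\le\nu\le n\mu$ and $m\le3n\nu$.
\end{defn}

\begin{defn}[$\N$-periodic graph]
The graph $G_\N$ has node set $V\times\N$, and $k$ is the \emph{level} of node $(i,k)$.
Each arc $(i,j,s)$ of $G$ gives an arc of the same weight from $(i,k)$ to $(j,k+s)$ whenever $k,k+s\in\N$.
\end{defn}

Paths may be empty and may repeat nodes.
A circuit is a closed path, and it is elementary if it repeats no node other than its first.
The shift and weight of a path are the sums over its arcs.
Once the level of its first node is chosen, a path of $G$ has a level at each of its nodes, and it is a path of $G_\N$ exactly when all these levels are positive.
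In particular, a path of $G_\N$ remains one when it is translated upward.

Let $D(u,v)$ be the supremum of the weights of the paths of $G_\N$ from $u$ to $v$.
The weights have a common denominator, so a finite supremum is attained.
We say that $G_\N$ contains an \emph{$\infty$-weight path} if $D(u,v)=+\infty$ for some $u,v$.

\medskip\noindent
$\infty$-WEIGHT $\N$-PATH\\
\textbf{Instance:} A static graph $G$.\\
\textbf{Question:} Is $D(u,v)=+\infty$ for some nodes $u,v$ of $G_\N$?
\medskip

The main theorem of \cite{ZR1} solves this problem for $\mu=1$ in time $O(n^6)$.
A \emph{potential} is a function $x:V\times\N\to\Q$ such that $x(v)-x(u)$ is at least the weight of every arc from $u$ to $v$.
A potential satisfies $D(u,v)\le x(v)-x(u)$, so it rules out $\infty$-weight paths.

\subsection{Grounded paths and arches}

A path of $G$ is \emph{rising} if none of its nodes is lower than the first, and \emph{falling} if none is lower than the last.
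It is \emph{grounded} if it is rising or falling.
A grounded path is rising if its shift is nonnegative, and falling if its shift is nonpositive.
An \emph{arch} is a nonempty path whose inner nodes are at least as high as both endpoints.
Every arc is an arch, and every arch is grounded.
The next lemma is the graph version of the ladder decomposition of random walks \cite[Chapter XII]{Feller}.

\begin{lem}\label{le:shape}
\begin{enumerate}
\item[(a)] Every path is a falling path followed by a rising path.
\item[(b)] If $p$ and $q$ are grounded, and $p$ is rising or $q$ is falling, then $pq$ is grounded.
\item[(c)] An arch from $i$ to $j$ has shift in $\dint{-\mu_j,\mu_i}$.
An arch of nonnegative shift followed by an arch of nonpositive shift is an arch, and every arch with at least two arcs has this form.
\item[(d)] A rising path is a concatenation of arches with shifts in $\dint{0,\mu}$.
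A falling path is a concatenation of arches with shifts in $\dint{-\mu,0}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), cut at a lowest node.
In (b), every node of $pq$ is at least as high as one of its endpoints.
For (c), the last node of an arch is not higher than the second, and the first is not higher than the last but one.
This bounds the shift.
The statement on concatenation follows from the definition, and its converse follows by cutting at a lowest inner node.
For (d), cut a nonempty rising path at a lowest node among all nodes but the first.
The first part is an arch of nonnegative shift and the rest is rising, so we can iterate.
Falling paths are symmetric.
\end{proof}

We call the endpoints of the arches in (d) \emph{cut points}.
Their levels are monotone and change in steps of at most $\mu$.

A path of $G_\N$ is \emph{optimal} if it has maximum weight among the paths with the same endpoints and, subject to this, minimum length.
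The following is a weighted form of the hill-cutting argument for one-counter systems (see, e.g., \cite{Chistikov}).

\begin{lem}\label{le:pump}
Let $\pi$ be an optimal path.
\begin{enumerate}
\item[(a)] There is no factorization $\pi=p_1q_1p_2q_2p_3$ in which $q_1,q_2$ are circuits of $G$ with $\shift(q_1)=-\shift(q_2)>0$ and $p_1p_2p_3$, started at the same node as $\pi$, is a path of $G_\N$.
\item[(b)] If the endpoints of $\pi$ have levels at most $k$, then $\pi$ has at most $n(k+n^2\mu^3)$ nodes.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Every factor of $p_1q_1^2p_2q_2^2p_3$ lies at least as high as in $\pi$, so this is a path of $G_\N$ with the same endpoints.
Hence $\weight(q_1)+\weight(q_2)\le0$.
Then $p_1p_2p_3$ is shorter than $\pi$ and at least as heavy, a contradiction.

(b) An optimal path repeats no node of $G_\N$, since a closed subpath could be doubled or removed.
It thus suffices to show that the highest level $H$ of $\pi$ is at most $k+n^2\mu^3$.
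Cut $\pi$ at a highest node and apply Lemma~\ref{le:shape}(a) to both parts.
This gives a subpath $rf$, where $r$ rises from a level at most $k$ to $H$, and $f$ falls from $H$ to a level at most $k$.
For each integer $t\ge0$ with $k+t\mu<H$, both $r$ and $f$ have a cut point with level in $k+t\mu+\dint{1,\mu}$.

If $H>k+n^2\mu^3$, there are more than $(n\mu)^2$ such values of $t$.
Two of them then give the same two nodes of $G$ and the same two offsets in $\dint{1,\mu}$.
The four cut points yield a factorization as in (a), with $p_2$ grounded.
When $q_1$ and $q_2$ are removed, the endpoints of $p_2$ move to nodes of $\pi$, so $p_2$ stays in $G_\N$.
This contradicts (a).
\end{proof}

\subsection{Periodic potentials and parametric search}

For a strongly connected component $C$ of $G$, define the closed interval
\[
\Lambda(C)=\{\lambda\in\R\mid \weight(q)\le\lambda\shift(q)\text{ for all elementary circuits $q$ of $C$}\}.
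\]
Process the components in topological order.
Let $a_C$ be the maximum of $-\sum_e|w(e)|$ and of the numbers $\lambda_{C'}$ of the earlier components $C'$ with an arc into $C$.
Set
\[
\lambda_C=\min\big(\Lambda(C)\cap[a_C,\infty)\big),
\]
and stop if this set is empty.
The following criterion is due, in scheduling terms, to Munier Kordon \cite{MK}.
We include its short proof.

\begin{prop}\label{pr:periodic}
If some $\lambda_C$ does not exist, then $G_\N$ contains an $\infty$-weight path.
Otherwise there is a potential $x(i,k)=c_i+\lambda_ik$, where $\lambda_i=\lambda_C$ for $i\in C$.
Moreover, $\lambda_i\le\lambda_j$ whenever $G$ has a path from $i$ to $j$.
\end{prop}
\begin{proof}
Suppose that the procedure stops at $C$.
A circuit of zero shift and positive weight gives an $\infty$-weight path, so assume that there is none.
Then $C$ has an elementary circuit $q_2$, with shift $s_2<0$ and weight $w_2$, whose ratio $w_2/s_2$ is less than $a_C$ or less than the ratio of a circuit of $C$ with positive shift.
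Note that $w_2/s_2\ge-\sum_e|w(e)|$.
Hence, in both cases, some circuit $q_1$ with shift $s_1>0$ and weight $w_1$ satisfies $w_1/s_1>w_2/s_2$, and some path $p$ leads from $q_1$ to $q_2$.
The paths $q_1^{h|s_2|}\,p\,q_2^{hs_1}$, $h\in\N$, all have the same shift, and their levels are bounded below independently of $h$.
Their weights tend to $+\infty$.

Now suppose that all $\lambda_C$ exist.
With weights $w(e)-\lambda_C\shift(e)$, the component $C$ has no positive circuit.
The Bellman--Ford algorithm therefore gives numbers $c_i$ for which $x$ satisfies the inequalities inside $C$.
For an arc between two components, the slack of the inequality is nondecreasing in $k$, so only the least admissible $k$ matters.
We satisfy these finitely many inequalities by adding a constant to the $c_i$ of each component, in topological order.
\end{proof}

\begin{exmp}
The running example of \cite{ZR1} has two components, with an arc from the first to the second, and their intervals are $[\beta,-\alpha]$ and $[2,3]$.
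For $\alpha=-5$, $\beta=4$, we get $\lambda_1=4$ and $\lambda_2$ does not exist.
For $\alpha=-1$, $\beta=1$, we get $\lambda_1=1$ and $\lambda_2=2$.
\end{exmp}

To compute $\lambda_C$, we give the arcs of $C$ the weights $w(e)-\lambda\shift(e)$.
A \emph{test} at $\lambda\in\Q$ either reports that $\lambda\in\Lambda(C)$ or returns the shift of a positive circuit.
A \emph{program} is a straight-line program of binary operations $\max$ and $+$, whose inputs are these weights and the constants $0$ and $-\infty$.
Its output is a function $\varphi(\lambda)$.
The next lemma is the method of \cite{Megiddo}, applied with shifts of both signs.

\begin{lem}\label{le:search}
Suppose that a test takes time $T$.
Let a program of size $\sigma$ and depth $\delta$ be given such that, if $\lambda_C$ exists, then $\varphi(\lambda_C)\le0$ and $\varphi>0$ on $[a_C,\lambda_C)$.
In time $O(\sigma+\delta T\log\sigma)$ we can compute $\lambda_C$ or find that it does not exist.
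\end{lem}
\begin{proof}
We evaluate the program layer by layer.
We maintain a closed interval, initially $[a_C,\infty)$, that contains $\lambda_C$ if it exists and on which all finite values computed so far are affine in $\lambda$.
For the next layer, compute the points where the two arguments of a $\max$ cross.
As long as some of these points are interior to the interval, run a test at their median $\lambda$.
If it returns a positive shift, then $\Lambda(C)\subseteq(\lambda,\infty)$, and $\lambda$ becomes the left endpoint.
In every other case $\lambda_C\le\lambda$ or $\lambda_C$ does not exist, and $\lambda$ becomes the right endpoint.
A layer needs $O(\log\sigma)$ tests and additional time linear in its size.

At the end, take the least point of the interval at which $\varphi\le0$ and test it.
If $\lambda_C$ exists, it is this point.
Otherwise there is no such point, or the test fails.
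\end{proof}

The max-plus sum and product of matrices are $(A\oplus B)_{ij}=\max(A_{ij},B_{ij})$ and $(AB)_{ij}=\max_z(A_{iz}+B_{zj})$.
Alman and Vassilevska Williams \cite{AV} showed that the product can be computed in truly subcubic time, and \cite{CIMY} made this deterministic for real entries.
We use the following version.
Entries $-\infty$ are handled by substituting a sufficiently small number.

\begin{thm}[{\cite[Theorem 1.1]{EZ}}]\label{th:fast}
The max-plus product of two real $n\times n$ matrices can be computed deterministically in time $O(n^\theta)$, where $\theta=2.99307$, using only additions, subtractions and comparisons on real numbers.
\end{thm}

\begin{thm}\label{th:binary}
For arbitrary shifts, $\infty$-WEIGHT $\N$-PATH is solvable in strongly polynomial time $O(n^3+m\log^4m)$.
If the answer is negative, the potential of Proposition~\ref{pr:periodic} is found within the same time.
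\end{thm}
\begin{proof}
It suffices to treat one component, whose parameters we again call $n$ and $m$.
Let $A_{ij}$ be the largest weight $w(e)-\lambda\shift(e)$ of an arc from $i$ to $j$, and replace each $A_{ii}$ by $\max(A_{ii},0)$.

For a test, square $A$ repeatedly, $\lceil\log_2n\rceil$ times, and inspect the diagonal.
To obtain shifts as well, we run the algorithm of Theorem~\ref{th:fast} on lexicographically ordered pairs (weight, shift).
This amounts to running it on $\weight+\varepsilon\shift$ for a sufficiently small $\varepsilon>0$.
Thus $T=O(m+n^\theta\log n)$.

The program first forms $A$ by balanced trees of maxima.
It then splits the nodes into $\Theta(\log n)$ blocks of size $O(n/\log n)$, and for each block $B$ performs the Floyd--Warshall step
\[
A\leftarrow A\oplus A_{VB}\,(A_{BB})^{2^{\lceil\log_2n\rceil}}A_{BV}.
\]
Every finite entry remains the weight of a path.
By induction, each entry is at least the weight of every elementary path or circuit with the corresponding endpoints whose inner nodes lie in the processed blocks.
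Hence the largest diagonal entry $\varphi(\lambda)$ of the final matrix is positive exactly when $\lambda\notin\Lambda(C)$.
The program has size $O(n^3+m)$ and depth $O(\log^3n+\log m)$.
Since $\theta<3$, Lemma~\ref{le:search} gives the stated time.
The numbers $c_i$ take a further $O(n^3+m)$ operations.
\end{proof}

\subsection{A best-first algorithm}

Suppose that $G_\N$ has no $\infty$-weight path, and let $x$ be the potential of Proposition~\ref{pr:periodic}.
The \emph{cost} of a path $p$ from $u$ to $v$ is $x(v)-x(u)-\weight(p)$.
Costs are nonnegative and add up under concatenation.
They do not decrease under upward translation, because $\lambda_i$ is nondecreasing along paths.

Consider a finite set of pairs of nodes of $G_\N$, called \emph{items}, and a finite set of \emph{rules}.
A rule either supplies a fixed path for an item, or builds a path for an item from paths for one or two given items by upward translation, concatenation and addition of arcs.
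The cost of the result is nondecreasing in the costs of the premises, and is at least as large as each of them.
These are the hypotheses of Knuth's algorithm \cite{Knuth}, which repeatedly finalizes an item of least tentative cost and applies the rules whose premises are final.
With a Fibonacci heap \cite{FT}, it gives the following.

\begin{lem}\label{le:knuth}
For $\iota$ items and $\rho$ rules, the largest weight of a derivable path for every item can be computed in total time $O(\iota\log\iota+\rho)$.
\end{lem}

Let $S=\{(i,k)\mid i\in V,\ k\in\dint{1,\mu_i}\}$, so that $|S|=\nu$.

\begin{thm}\label{th:cubic}
In time $O(n\nu^2)$ we can solve $\infty$-WEIGHT $\N$-PATH and, if the answer is negative, compute $D(u,v)$ for all $u,v\in S$.
For $\mu=1$ the time is $O(n^3)$.
\end{thm}
\begin{proof}
First apply Theorem~\ref{th:binary}, whose running time is $O(n\nu^2)$ because $m\le3n\nu$.

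Next we compute the largest weight $X_s(i,j)$ of an arch from $i$ to $j$ with shift $s$.
There is one item for each $i,j$ and $s\in\dint{-\mu_j,\mu_i}$, placed with its lower endpoint at level $1$.
The rules supply the arcs and perform the concatenations of Lemma~\ref{le:shape}(c), which require only upward translations.
By that lemma, they derive exactly the arches.
There are at most $3n\nu$ items and at most $m+\sum_{i,z,j}(\mu_i+1)(\mu_j+1)=O(n\nu^2)$ rules, so Lemma~\ref{le:knuth} applies within the time bound.

Let $\Up_d(z,j)$ be the largest weight of a rising path from $z$ to $j$ with shift $d$.
A rising path of shift $0$ is empty or an arch, which gives $\Up_0$.
For $d>0$, Lemma~\ref{le:shape}(d) gives
\[
\Up_d(z,j)=\max_{z'}\Big(\Up_0(z,z')+\max_{j'\in V,\ 1\le s\le\min(d,\mu_{z'})}\big(X_s(z',j')+\Up_{d-s}(j',j)\big)\Big).
\]
For fixed $j$ and $d$, all these values cost $O(n\nu)$ operations, and we need the $\nu$ pairs with $d<\mu_j$.
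Symmetrically, we compute the largest weight $\Dn_d(i,z)$ of a falling path from $i$ to $z$ with shift $-d$, for $d<\mu_i$.
Finally, a path of $G_\N$ either avoids level $1$, and can be translated downward, or it can be cut at level $1$.
Therefore
\[
D\big((i,k),(j,l)\big)=\max\Big(D\big((i,k-1),(j,l-1)\big),\ \max_z\big(\Dn_{k-1}(i,z)+\Up_{l-1}(z,j)\big)\Big),
\]
where the first term is omitted if $\min(k,l)=1$.
This takes time $O(n)$ for each of the $\nu^2$ pairs.
\end{proof}

\subsection{Sparse graphs}

For $\mu=1$, the preceding algorithm tries about $n^3$ concatenations even if $G$ has few arcs.
The reason is that it joins two arches at one prescribed level.
Far above level $1$, two high parts of a path can be joined at any of many levels, and Lemma~\ref{le:pump}(a) shows that different levels involve different pairs of nodes of $G$.
A random sample of the pairs is therefore enough.

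\begin{thm}\label{th:sparse}
Let $\mu=1$ and $\xi\in\Q^n$.
There is a randomized algorithm that, with probability at least $1-1/n$, runs in time $\Ot(n^2\sqrt m)$, solves $\infty$-WEIGHT $\N$-PATH and, if the answer is negative, computes $\max_i\big(\xi_i+D((i,1),(j,1))\big)$ for all $j\in V$.
\end{thm}
\begin{proof}
Let $c$ be a sufficiently large constant, and set
\[
W=\lceil n/\sqrt m\,\rceil,\quad \eta=\min\big(1,(c\ln n)/W\big),\quad K=\lceil\log_2(2n^3)\rceil,\quad U=KW,\quad b=2U+1.
\]
If objects are sampled independently with probability $\eta$, a fixed set of $W$ objects is missed with probability at most $n^{-c}$.
We use this for polynomially many sets, which do not depend on the samples, and we assume that none of them is missed.
By Chernoff's bound, we may also assume that a sample from $n$ or $n^2$ objects has size $\Ot(n/W)$ or $\Ot(n^2/W)$, respectively.
Each step below takes time $\Ot(Wnm+n^3/W)=\Ot(n^2\sqrt m)$.

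\emph{Step 1: the potential.}
We apply Lemma~\ref{le:search} to each component, with Bellman--Ford tests and with a sampling program like that of \cite{BHK}.
Let $A$ be as in the proof of Theorem~\ref{th:binary}.
The program computes $A^W$ by successive multiplications with the sparse matrix $A$.
It then restricts $A^W$ to a set of nodes sampled with probability $\eta$, and squares this restriction $\lceil\log_2n\rceil$ times.
The output $\varphi$ is the largest diagonal entry of $A^W$ and of the last square.
The depth is $\Ot(W)$, and the total size over all components is $\Ot(Wnm+n^3/W^3)$.

The output is the weight of a circuit, so $\varphi\le0$ on $\Lambda(C)$.
If $\lambda_C>a_C$, fix an elementary circuit of positive shift and ratio $\lambda_C$.
It is positive for all $\lambda<\lambda_C$.
Either it has length at most $W$, or the sampled nodes cut it into paths of length at most $W$.
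In both cases $\varphi>0$ on $[a_C,\lambda_C)$.
We thus detect an $\infty$-weight path or obtain the potential.
Assume the latter.

\emph{Step 2: the search.}
The items are the pairs of nodes of $G_\N$ in which one node has level $b$ and the other has level in $\dint{1,2b-1}$.
We supply the empty paths at level $b$, and allow the following operations whenever the result is again a path for an item:
\begin{enumerate}
\item[(R1)] add an arc at either end;
\item[(R2)] translate upward;
\item[(R3)] concatenate a path from $(i,b)$ to $(z,b)$ and a path from $(z,b)$ to $(j,b)$, provided that $(i,z)$ is sampled.
\end{enumerate}
Here every pair in $V\times V$ is sampled with probability $\eta$.
There are $O(bn^2)$ items, $O(bnm)$ rules of types (R1) and (R2), and $\Ot(n^3/W)$ rules of type (R3).
We apply Lemma~\ref{le:knuth}.

Then we restrict $G_\N$ to the levels $\dint{1,3U}$.
For all $i,j$ we add an arc from $(i,3U)$ to $(j,3U)$ with the weight found for the item $((i,b),(j,b))$, if there is one.
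Since $3U\ge b$, each new arc stands for a path of $G_\N$ and has nonnegative cost.
One run of Dijkstra's algorithm, started from the nodes $(i,1)$ with values $\xi_i$, gives the output.

\emph{Step 3: correctness.}
Every value found comes from a path of $G_\N$, so the output is never too large.
For each $i,j$ with $D((i,1),(j,1))$ finite, fix an optimal path $\pi$ between these nodes.
By Lemma~\ref{le:pump}(b), it has at most $2^K$ nodes.
We show that the graph of Step 2 contains a path at least as heavy as $\pi$ between the same nodes.

Call a subpath of $\pi$ with shift $0$ \emph{built} if its translate with endpoints at level $b$ is derivable.
We use the following extension property.
\begin{enumerate}
\item[(E)] Let $q$ be built, and let $q'=pqp'$ be a subpath of $\pi$ with shift $0$ whose endpoints are not higher than those of $q$.
If all levels of $p$ and $p'$ lie in one interval $\dint{y,y+2U}$, then $q'$ is built.
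\end{enumerate}
Indeed, start from $q$ at level $b$ and append $p'$ arc by arc.
Translate upward until the last node has level $b$, and prepend $p$ arc by arc.
All endpoints stay within $2U=b-1$ levels of $b$.

For $y\ge2$, a \emph{$y$-hill} is a maximal subpath of $\pi$ whose levels are all at least $y$.
Its endpoints have level $y$.
For a subpath $P$ that visits level $t$, let $\langle P\rangle_t$ be the part of $P$ between its first and last nodes of level $t$.

\smallskip\noindent
\emph{Claim.} If $y\ge2U$ and $P$ is a $y$-hill that reaches level $y+U$, then $\langle P\rangle_{y+U}$ is built.
\smallskip

We use downward induction on $y$.
Let $P_1,\ldots,P_r$ be, in order, the $(y+U)$-hills inside $P$ that reach level $y+2U$.
Their \emph{cores} $\langle P_a\rangle_{y+2U}$ are built by induction.
Outside the cores, all levels of $P$ lie in $\dint{y,y+2U}$, which justifies each use of (E) below.
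If $r=0$, the claim follows by applying (E) to an empty path.

Otherwise, a \emph{group of size $g$} is the subpath from the start of some $P_a$ to the end of $P_{a+g-1}$.
For a group $Q$, the paths $\langle Q\rangle_t$ with $t\in\dint{y+U,y+2U}$ are nested, and each contains all cores of $Q$.
We prove by induction on $h\in\dint{0,K}$ that
\begin{equation}\label{eq:group}
\text{$\langle Q\rangle_t$ is built if $Q$ has size at most $2^h$ and $y+U\le t\le y+2U-hW$.}
\end{equation}
For groups of size $1$, this follows from (E).
To pass from $h$ to $h+1$, split a larger group $Q$ into consecutive groups $Q'$ and $Q''$ of size at most $2^h$.
Consider the $W$ levels $t$ with
\[
y+2U-(h+1)W<t\le y+2U-hW .
\]
The endpoints of the paths $\langle Q'\rangle_t$ give $W$ distinct pairs in $V\times V$.
Indeed, equal pairs at levels $t<t'$ would give a factorization $\pi=p_1q_1p_2q_2p_3$ with $p_2=\langle Q'\rangle_{t'}$ and with circuits $q_1,q_2$ of shifts $\pm(t'-t)$.
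Removing these circuits lowers $p_2$ by less than $W<y$, so it stays in $G_\N$, contrary to Lemma~\ref{le:pump}(a).

Hence the pair is sampled for one of these levels $t$.
By (E), we can extend $\langle Q''\rangle_t$ backward to the last node of $\langle Q'\rangle_t$.
Rule (R3) then shows that $\langle Q\rangle_t$ is built, and (E) gives all lower levels down to $y+U$.
This proves \eqref{eq:group}.
As $r\le2^K$, we may take $h=K$, $t=y+U$ and the group of size $r$.
One more use of (E) proves the claim.

Finally, apply the claim with $y=2U$.
Every node of $\pi$ above level $3U$ lies in one of the disjoint built paths $\langle P\rangle_{3U}$.
Each of these can be replaced by an added arc of at least the same weight.
\end{proof}

\section{An algebraic algorithm}\label{se:algebra}

We now reduce $\infty$-WEIGHT $\N$-PATH, together with the computation of longest paths, to a small number of products.
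This reduction is deterministic and needs no potential.

\subsection{Max-plus polynomial matrices}

A \emph{polynomial matrix} is a finite formal sum $A=\bigoplus_sA[s]\gamma^s$, with $s\in\Z$ and $A[s]\in(\Q\cup\{-\infty\})^{n\times n}$.
Sums and inequalities are taken coefficientwise, and $(AB)[s]=\bigoplus_tA[t]\,B[s-t]$.
We write $[A]_I$ for the part of $A$ with exponents in $I$, and $A_+$ and $A_-$ for the parts with exponents $\ge0$ and $\le0$.

Let $\Prod(n,\mu)\ge n^2\mu$ bound the time needed to multiply two polynomial matrices with exponents in $\dint{0,\mu}$.
By splitting and shifting, time $O(\Prod(n,\mu))$ suffices whenever the exponents of each factor lie in an interval of length $O(\mu)$.
The definition of the product gives $\Prod(n,\mu)=O(n^3\mu^2)$.
Theorem~\ref{th:fast} and the blocking of convolutions used in \cite{Bremner} give
\begin{equation}\label{eq:prod}
\Prod(n,\mu)=O\big(n^\theta\mu^{(\theta+1)/2}\big).
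\end{equation}
To see this, let $g=\lceil\sqrt\mu\,\rceil$ and write $(AB)[ag+a']=\bigoplus_tA[ag-t]\,B[t+a']$ for $0\le a\le2g$ and $0\le a'<g$.
Only $O(g^2)$ values of $t$ contribute.
The computation therefore splits into $O(g)$ products of square matrices of order $ng$.

\subsection{The doubling algorithm}

Let $J=\lceil\log_2(3n^3\mu^3)\rceil$, $I=\dint{-\mu,\mu}$ and $I_j=\dint{2^j\mu-2\mu,\,2^j\mu+2\mu}$.
Initially, let $Y[s]_{ij}$ be the largest weight of a path of length at most $1$ from $i$ to $j$ with shift $s$.
Perform $J$ rounds of the following steps.
\begin{enumerate}
\item Set $R_0=[(Y_+)^5]_{I_0}$, $F_0=[(Y_-)^5]_{-I_0}$ and $Z_0=[R_0F_0]_I$.
\item For $j=0,\ldots,J-1$, set
\[
Z_{j+1}=Z_j\oplus[R_jZ_jF_j]_I,\qquad R_{j+1}=[R_j^2]_{I_{j+1}},\qquad F_{j+1}=[F_j^2]_{-I_{j+1}}.
\]
\item With $Z=Z_J$, replace $Y$ by $[Y_-Z_-\oplus Z_+Y_+]_I$.
\end{enumerate}

\begin{thm}\label{th:doubling}
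The algorithm takes time $O(\Prod(n,\mu)\log^2(n\mu))$.
The graph $G_\N$ has no $\infty$-weight path if and only if the final matrix satisfies $Y_+Y_-\le Y$.
In that case, for all $s\in I$, $Y[s]_{ij}$ is the largest weight of a grounded path from $i$ to $j$ with shift $s$.
In particular, for $\mu=1$, $\infty$-WEIGHT $\N$-PATH is solvable in strongly polynomial time $O(n^{2.9931})$.
\end{thm}
\begin{proof}
There are $O(J^2)$ products, and the exponents of every factor lie in an interval of length $O(\mu)$.
This gives the running time.
By Lemma~\ref{le:shape}(b), every finite entry computed is the weight of a grounded path with the corresponding endpoints and shift.
The path is rising for $R_j$ and falling for $F_j$.

Say that $A$ \emph{covers} a path $p$ from $i$ to $j$ if $A[\shift(p)]_{ij}\ge\weight(p)$.
Suppose that, at the start of a round, $Y$ covers all grounded paths with shift in $I$ and length at most $\ell$, where $\ell\le2^J$.
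Call a path \emph{short} if its length is at most $\ell$.
We show in three steps that the round doubles $\ell$.

(i) \emph{$R_j$ covers every short rising path with shift in $I_j$, and $F_j$ covers every short falling path with shift in $-I_j$.}
By symmetry we consider only rising paths.
For $j=0$, decompose the path as in Lemma~\ref{le:shape}(d), and merge neighbouring pieces as long as their total shift is at most $\mu$.
The whole shift is at most $3\mu$, so at most five pieces remain.
These pieces and the empty paths are covered by $Y_+$.
If the shift $s$ lies in $I_{j+1}$, some cut point is within $\mu/2$ of height $s/2$.
It splits the path into two rising paths with shifts in $I_j$, and (i) follows by induction.

(ii) \emph{$Z_j$ covers $rf$ whenever $r$ is short and rising, $f$ is short and falling, $\shift(rf)\in I$ and $\shift(r)\le2^j\mu$.}
For $j=0$, this follows from (i), because $\shift(f)\ge-2\mu$.
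For the induction step, let $h=2^j\mu$.
We may assume that $h<\shift(r)\le2h$.
Measure levels from the first node of $r$, so that the last node of $f$ has level in $I$.
Write $r=r'r''$, cutting at the first cut point of level at least $h$.
Write $f=f''f'$, cutting at the last cut point of level at least $h$.
Both points have levels in $\dint{h,h+\mu-1}$.
Hence $\shift(r')\in I_j$, $-\shift(f')\in I_j$, $\shift(r''f'')\in I$ and $\shift(r'')\le h$.
So $R_jZ_jF_j$ covers $r'(r''f'')f'$.
For $j=J$, the condition on $\shift(r)$ holds for every short $r$.

(iii) Let $p$ be rising, with shift in $I$ and length at most $2\ell$.
Cut $p$ into two short parts and apply Lemma~\ref{le:shape}(a) to the second.
This gives $p=rfr'$, where $r,r'$ are short and rising, and $f$ is short and falling.
Both $rf$ and $r'$ have nonnegative shift, so both shifts lie in $\dint{0,\mu}$.
Thus $Z_+Y_+$ covers $p$.
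Symmetrically, $Y_-Z_-$ covers the falling paths.

After $J$ rounds, $Y$ covers all grounded paths with shift in $I$ and length at most $3n^3\mu^3$.
The grounded paths from $i$ to $j$ with shift $s\in I$ correspond exactly to the paths of $G_\N$ between two fixed nodes, the lower of which has level $1$.
If there is no $\infty$-weight path, Lemma~\ref{le:pump}(b) with $k=\mu+1$ shows that $Y$ has the stated values.
Then $Y_+Y_-\le Y$ by Lemma~\ref{le:shape}(b).

Conversely, suppose that $Y_+Y_-\le Y$.
By Lemma~\ref{le:shape}(c) and induction on the length, $Y$ covers all arches, so their weights are bounded above.
By Lemma~\ref{le:shape}(a) and (d), a path from $(i,k)$ to $(j,l)$ is a concatenation of arches, fewer than $k+l$ of which have nonzero shift.
Consecutive arches of shift $0$ merge into one arch.
Hence at most $2(k+l)$ arches suffice, and $D((i,k),(j,l))<+\infty$.
\end{proof}

\begin{rem}\label{re:equiv}
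Computing the final matrix $Y$ is at least as hard as computing one product $AB$ with exponents in $\dint{0,\mu}$.
Take three layers of $n$ nodes.
Join the first to the second by arcs of shift $s$ and weight $A[s]_{iz}$, and the second to the third likewise by $B$.
Add an isolated node with a loop of shift $2\mu$.
All paths are rising, so $AB$ is a block of $Y$.
The two tasks therefore have the same complexity, up to the factor $\log^2(n\mu)$ and constant factors in $n$ and $\mu$.
\end{rem}

\section{Consistency of P-time event graphs}\label{se:ptegs}

\subsection{The model and its dynamics}

\begin{defn}[\cite{Khansa}]
A P-TEG has transitions $1,\ldots,n$ and finitely many places.
Each place $p$ has one upstream transition, one downstream transition, a number $M(p)\ge0$ of initial tokens, and a window $[\tau_p^-,\tau_p^+]$ with $\tau_p^-\in\Q_{\ge0}$ and $\tau_p^+\in\Q_{\ge0}\cup\{\infty\}$.
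\end{defn}

Let $x_i(k)\in\Q$ be the time of the $k$-th firing of transition $i$.
The net is \emph{consistent under loose initial conditions} if these times can be chosen so that
\begin{equation}\label{eq:loose}
x_i(k)\le x_i(k+1),\qquad \tau_p^-\le x_j(k+M(p))-x_i(k)\le\tau_p^+
\end{equation}
for all $k\in\N$, all transitions $i$ and all places $p$ from $i$ to $j$.
Under strict initial conditions, the initial tokens of $p$ have ages $\rho_{p,1}\ge\cdots\ge\rho_{p,M(p)}\ge0$ at time $0$.
The net is \emph{consistent under strict initial conditions} if \eqref{eq:loose} has a solution that also satisfies
\begin{equation}\label{eq:strict}
x_i(1)\ge0,\qquad \tau_p^-\le x_j(k)+\rho_{p,k}\le\tau_p^+\quad(k\in\dint{1,M(p)}).
\end{equation}
The ages are given as runs of equal values.
Since $x_j$ is nondecreasing, only the first and the last token of a run need to be considered in \eqref{eq:strict}.

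\medskip\noindent
LOOSE (STRICT) P-TEG CONSISTENCY\\
\textbf{Instance:} A P-TEG (with the ages of its initial tokens).\\
\textbf{Question:} Is it consistent under loose (strict) initial conditions?
\medskip

The static graph of the net has a loop $(i,i,1)$ of weight $0$ at every transition.
A place $p$ from $i$ to $j$ gives an arc $(i,j,M(p))$ of weight $\tau_p^-$ and, if $\tau_p^+<\infty$, an arc $(j,i,-M(p))$ of weight $-\tau_p^+$.
Among coinciding arcs we keep the heaviest.
The solutions of \eqref{eq:loose} are exactly the potentials of this graph, and \eqref{eq:strict} consists of lower and upper bounds at nodes of $S$.

Here $\mu=\max(1,\max_pM(p))$.
Also $\nu\le2n'$, where $n'=n+\sum_p\max(0,M(p)-1)$ is the number of transitions after the transformation used in \cite{ZR1}.
For general markings, the earlier bounds are thus $O(n'^6)$ and $O(n'^5)$, whereas $n\nu^2=O(nn'^2)$.

\subsection{Deciding consistency}

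The next proposition is a special case of the extension of Gallai's theorem in \cite{ZR2}.
It has a short proof in our setting.

\begin{prop}\label{pr:bounds}
Let lower bounds $\lo(u)\in\Q$ and upper bounds $\hi(v)\in\Q$ be given at finitely many nodes of $G_\N$.
A potential respecting them exists if and only if $G_\N$ has no $\infty$-weight path and
\begin{equation}\label{eq:bounds}
\lo(u)+D(u,v)\le\hi(v)
\end{equation}
for every lower bound $\lo(u)$ and every upper bound $\hi(v)$.
\end{prop}
\begin{proof}
Necessity follows from $D(u,v)\le x(v)-x(u)$.
For sufficiency, let $x$ be the potential of Proposition~\ref{pr:periodic}.
For every $c\in\Q$, the function
\[
v\mapsto\max\Big(x(v)-c,\ \max_u\big(\lo(u)+D(u,v)\big)\Big)
\]
is a potential that respects the lower bounds.
For large $c$, it respects the upper bounds too.
\end{proof}

\begin{thm}\label{th:main}
Consider a P-TEG with $n$ transitions, and let $m$ be the number of its places and transitions.
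Apart from the time for reading the input, the following bounds hold.
\begin{enumerate}
\item[(a)] LOOSE P-TEG CONSISTENCY is solvable in strongly polynomial time $O(n^3+m\log^4m)$, even if the marking is written in binary.
\item[(b)] Both problems are solvable in time $O(n\nu^2)$, and in time $O(\Prod(n,\mu)\log^2(n\mu))$.
\item[(c)] With at most one token per place, both problems are solvable in deterministic time $O(n^{2.9931})$, and in randomized time $\Ot(n^2\sqrt m)$ with error probability at most $1/n$.
\end{enumerate}
\end{thm}
\begin{proof}
We use Proposition~\ref{pr:bounds}.
Theorem~\ref{th:binary} gives (a), and Theorem~\ref{th:cubic} gives the first bound in (b).

For the second bound, apply Theorem~\ref{th:doubling}, and assume that it finds no $\infty$-weight path.
Let missing lower and upper bounds be $-\infty$ and $+\infty$.
For $z\in V$ and $h\in\dint{1,\mu}$, compute
\[
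\alpha(z,h)=\max_{i,\ h\le k\le\mu}\big(\lo(i,k)+Y[h-k]_{iz}\big),\qquad
\beta(z,h)=\max_{j,\ h\le k\le\mu}\big(Y[k-h]_{zj}-\hi(j,k)\big).
\]
These are two products of a polynomial matrix and a polynomial vector.
Cutting each path at a lowest node $(z,h)$ shows that \eqref{eq:bounds} holds if and only if $\alpha+\beta\le0$ everywhere.

The first bound in (c) follows from (b) and \eqref{eq:prod}.
The second follows from Theorem~\ref{th:sparse}, because for $\mu=1$ all bounds in \eqref{eq:strict} are at level $1$.
\end{proof}

\subsection{Lower bounds}

The next theorem shows that the strict problem contains the verification of a product.
For $d=0$, this is the detection of a positive triangle in a weighted graph.
For $n=1$, it is the verification of an upper bound on a max-plus convolution.
Storing the name of a node in a counter is a known device from lower bounds for one-counter systems \cite{HKP}.

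\begin{thm}\label{th:lower}
Let $A,B$ be $n\times n$ polynomial matrices with exponents in $\dint{0,d}$, and let $C$ have exponents in $\dint{0,2d}$.
In time $O(n^2(d+1))$ we can construct a P-TEG with $10n+2$ transitions and at most $2d+1$ tokens per place, all of age $0$, that is consistent under strict initial conditions if and only if $AB\le C$.
\end{thm}
\begin{proof}
We may assume that $C$ is finite, after replacing $-\infty$ by a number smaller than every sum of finite entries of $A$ and $B$.
Let $g=2d+1$.
We first build an acyclic static graph with nodes $u_i,a_i,b_i,c_i,v_i$, for $i\in\dint{1,n}$, and the following arcs, omitting those of weight $-\infty$:
\[
\begin{array}{c|cccccc}
\text{arc}&u_i\to u_{i+1}&u_i\to a_z&a_z\to b_j&b_j\to c_j&c_j\to v_i&v_{i+1}\to v_i\\\hline
\text{shift}&g&1+s&1+t&-1&-1-r&-g\\
\text{weight}&0&A[s]_{iz}&B[t]_{zj}&0&-C[r]_{ij}&0
\end{array}
\]
A path from $u_1$ to $v_1$ that leaves the first chain at $u_i$ and enters the last at $v_{i'}$ has shift $(i-i')g+s+t-r$.
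This is zero exactly when $i=i'$ and $r=s+t$.
Such a path first goes up and then down, so it exists in $G_\N$ from level $1$.
With $u=(u_1,1)$ and $v=(v_1,1)$, we conclude that $AB\le C$ if and only if $D(u,v)\le0$.

Let $\omega=1+3\max_e|w(e)|$, which bounds the absolute weight of every path, and let $L=8\omega$.
The net has two transitions $i,i'$ for each node $i$, two further transitions $\mathsf e,\mathsf f$, and the following places:
\begin{itemize}
\item for each node $i$, an empty place from $i$ to $i'$ with window $[(g+1)L,(g+1)L]$;
\item for each arc $(i,j,s)$ with $s>0$ and weight $w$, a place from $i'$ to $j'$ with $s$ tokens and window $[sL+w,\infty)$;
\item for each arc $(i,j,-s)$ with $s>0$ and weight $w$, a place from $j$ to $i$ with $s$ tokens and window $[0,sL-w]$;
\item a place from $\mathsf e$ to $u_1$ with window $[L/2,\infty)$ and a place from $\mathsf f$ to $v_1$ with window $[0,L/2]$, each with one token.
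\end{itemize}
Write $x_i(k)=(k-\frac12)L+y(i,k)$.
If $x$ satisfies \eqref{eq:loose} and \eqref{eq:strict}, then $y$ is a potential of the acyclic graph with $y(u)\ge0\ge y(v)$.
Hence $D(u,v)\le0$.

Conversely, suppose that $D(u,v)\le0$.
Then $y(z)=\max\big(D(u,z),\ \max_{z'}D(z',z)-\omega\big)$ is a potential with $y(u)\ge0\ge y(v)$ and $|y|\le\omega$.
Define $x_i$ from $y$, and set
\[
x_{i'}(k)=x_i(k)+(g+1)L,\qquad x_{\mathsf e}(k)=x_{u_1}(k+1)-L/2,\qquad x_{\mathsf f}(k)=x_{v_1}(k+1).
\]
Because $|y|\le L/8$, all sequences are nonnegative and nondecreasing, and $x_i(k+s)\ge x_j(k)$ for all nodes $i,j$ and all $s\ge1$.
The remaining inequalities in \eqref{eq:loose} hold by construction.
The initial tokens of the places of the second kind satisfy \eqref{eq:strict}, since $x_{j'}(1)\ge(g+1)L\ge sL+w$.
So do those of the third kind, since $x_i(s)\le sL-L/2+\omega\le sL-w$.
For the last two places, \eqref{eq:strict} follows from $y(u)\ge0\ge y(v)$.
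\end{proof}

Finally, the dependence of Theorem~\ref{th:main}(b) on the marking cannot be made polylogarithmic unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{th:conp}
With the marking written in binary, STRICT P-TEG CONSISTENCY is coNP-complete.
It remains coNP-hard for nets with two transitions whose initial tokens all have age $0$.
\end{thm}
\begin{proof}
Given positive integers $s_1,\ldots,s_r,B$, it is NP-complete to decide whether $B$ is \emph{representable}, that is, a nonnegative integer combination of the $s_h$ \cite{Lueker}.
Let $s=\max_hs_h$.
For each $h$, take a place from transition $1$ to itself with $s_h$ tokens and window $[s_h,\infty)$.
Add a place from transition $2$ to transition $1$ with $B+1$ tokens and window $[0,B+s-1]$.
Every solution satisfies
\[
x_1(1)\ge s,\qquad x_1(k+s_h)\ge x_1(k)+s_h,\qquad x_1(B+1)\le B+s-1 .
\]
If $B$ is representable, these inequalities are contradictory.
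Otherwise, let $f(k)$ be the largest representable number not exceeding $k$.
Then $f$ is nondecreasing, $f(k+s_h)\ge f(k)+s_h$ and $f(B)\le B-1$.
Hence $x_1(k)=s+f(k-1)$ and $x_2(k)=x_1(k+B+1)$ satisfy \eqref{eq:loose} and \eqref{eq:strict}.
This proves hardness.

For membership, we first look for an $\infty$-weight path by Theorem~\ref{th:binary}.
If there is none, Proposition~\ref{pr:bounds} shows that the net is inconsistent exactly when some path from $u$ to $v$ has weight greater than $\hi(v)-\lo(u)$, for one of polynomially many pairs of bounds.
Scale all data to integers.
Regard $G$ as a vector addition system with states that has one nonnegative counter, the level minus one, and one integer counter, the weight.
Add a final state, entered from the node of $G$ underlying $v$, with a loop that decrements the integer counter.
The existence of the path is then a reachability question between two given configurations.
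Reachability in such systems, with numbers in binary, is in NP \cite[Corollary 6]{Biziere}.
\end{proof}

\section{Conclusions}

Consistency of a P-TEG with at most one token per place can be decided with $O(\log^2n)$ max-plus matrix products, under loose or strict initial conditions.
Up to this factor, computing longest paths between the nodes of the first level of an $\N$-periodic graph costs the same as one product.
Unary encoding of the marking is unnecessary in the loose case, and is necessary for polynomial time in the strict case unless $\mathrm P=\mathrm{NP}$.

The lower bound of Theorem~\ref{th:lower} is a reduction from verifying a product, and we have not shown that the decision problem is as hard as computing one.
We also claim no optimality for loose initial conditions or for sparse nets.
In particular, it remains open whether the strict problem with at most one token per place can be solved in time $\Ot(nm)$.

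\end{document}
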